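\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\SL}{\mathsf{SL}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\St}{\mathsf{St}}
\DeclareMathOperator{\El}{\mathsf{E}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Finite Presentation Problem}
\numberwithin{equation}{section}

\title[Finitely presented groups of prescribed growth]{Finitely presented groups with \\ prescribed representation growth}
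\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degree of representation growth of a group is the abscissa of convergence of its representation zeta function. It is rational for arithmetic groups with the congruence subgroup property, while finitely generated groups attain every positive real value.

We prove that every non-negative real algebraic number is the degree of representation growth of a finitely presented, residually finite group with Kazhdan's property~(T). We also construct a finitely presented, residually finite Kazhdan group whose profinite completion is a cartesian product of infinitely many finite simple groups. The groups arise from elementary matrices over finitely presented rings attached to substitutions. They are finitely presented because the unstable $K_2$-groups of these rings are cyclic.
\end{abstract}

\maketitle

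\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a group, and let $r_n(\Gamma)$ count its $n$-dimensional irreducible complex representations up to isomorphism. For profinite groups only continuous representations are counted. If these numbers are finite, we form
\[
 \zeta_\Gamma(s)=\sum_{n=1}^\infty r_n(\Gamma)\,n^{-s}
 \qquad\text{and}\qquad
 \alpha(\Gamma)=\limsup_{n\to\infty}\frac{\log\sum_{k\le n}r_k(\Gamma)}{\log n}.
\]
We call $\alpha(\Gamma)$ the \emph{degree of representation growth} of $\Gamma$. When $\Gamma$ has infinitely many irreducible representations, it is the abscissa of convergence of $\zeta_\Gamma$.

Two families of groups of finite degree have been studied closely. The first consists of the arithmetic groups, in characteristic~$0$, with the congruence subgroup property. They are finitely presented, and their degrees are severely restricted: Avni~\cite{Av11} proved that they are rational, and Avni, Klopsch, Onn and Voll~\cite{AKOV16} that they depend only on the absolute root system. Moreover, Larsen and Lubotzky~\cite[Section~9]{LL08} showed that no infinite finitely generated linear group has degree below~$1/15$.

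The second family consists of finitely generated groups whose profinite completion is \emph{semisimple}, that is, a cartesian product of non-abelian finite simple groups. Here every positive real degree occurs. Kassabov and Nikolov~\cite{KN06} proved this using alternating groups. Klopsch, Piccolo and Sp\"ath~\cite[Corollary~1.5]{KPS26}, building on~\cite{Gar16}, proved it using groups of Lie type. These constructions do not supply finite presentations, and in general they cannot. There are only countably many finitely presented groups. Furthermore, a product $G$ of infinitely many alternating groups has infinite $H^2(G,\F_2)$, so it is not the completion of any finitely presented group.

\begin{problem}
Does the flexibility of the second family persist among finitely presented, residually finite groups? In particular, can such a group have irrational degree, and can its profinite completion be infinite and semisimple?
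\end{problem}

We answer both questions affirmatively. We know of no earlier example of either kind.

\begin{theorem}\label{thm:degrees}
For every real algebraic number $\varrho\ge0$ there is an infinite, finitely presented, residually finite group $\Gamma$ with property~\textup{(T)} such that every finite dimensional complex representation of $\Gamma$ has finite image and
\[
 \alpha(\Gamma)=\alpha(\widehat\Gamma)=\varrho .
\]
\end{theorem}

\begin{theorem}\label{thm:semisimple}
There is a finitely presented, residually finite group $\Gamma$ with property~\textup{(T)} such that
\[
 \widehat\Gamma\;\cong\;\prod_{n\ge2}\SL_{3^n-3}(\F_2).
\]
It has degree $\alpha(\Gamma)=0$, and it contains a copy of every finite group.
\end{theorem}

By passing to quotients we reach all real degrees, at the cost of finite presentability.

\begin{corollary}\label{cor:real}
Every real number $\varrho\ge0$ is the degree of representation growth of an infinite, residually finite group with property~\textup{(T)}.
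\end{corollary}

Two points remain open. We do not know which transcendental numbers can occur in Theorem~\ref{thm:degrees}. Also, for $\varrho>0$ our completions are products of perfect groups $\Mat_{D\times k}(\F_2)\rtimes\SL_D(\F_2)$, and we do not know whether semisimple completions can be arranged in this case too.

The group in Theorem~\ref{thm:semisimple} is the elementary group $\El_6(\Lambda)$ over a ring $\Lambda$. The use of elementary groups to control products of finite special linear groups goes back to~\cite{Ka07,KN06}. We need $\Lambda$ to have three properties at once: it is finitely presented, it embeds in a product of finite matrix rings which accounts for all its finite quotients, and its unstable $K_2$ is finitely generated.

We let $\Lambda$ act on finite discs made of concentric rows, each obtained from the previous one by a substitution. Related algebras attached to substitution tilings and subshifts appear in~\cite{AP98,Ne16}. The substitution induces an endomorphism which propagates finitely many relations to all scales, in the spirit of~\cite{Gr98}. To control $K_2$ we develop a procedure for cutting Steinberg words at a point, suggested by Putnam's subalgebras of crossed products~\cite{Pu89}. We combine it with the Farrell--Jones conjecture for soluble groups, proved by Wegner~\cite{We15}. The algebraic numbers in Theorem~\ref{thm:degrees} come from letter frequencies.

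\medskip
\noindent\textit{Organisation.} Section~\ref{sec:steinberg} contains the tools concerning Steinberg groups. The rings are constructed in Section~\ref{sec:ring}, and their $K_2$-groups are bounded in Section~\ref{sec:K2}. Theorems~\ref{thm:degrees} and~\ref{thm:semisimple} and Corollary~\ref{cor:real} are proved in Section~\ref{sec:growth}.

\section{Steinberg groups}\label{sec:steinberg}

Throughout, $\F=\F_2$ and $d\ge5$. Rings are associative $\F$-algebras. A subring has an identity element, which may differ from that of the ambient ring. A ring is \emph{matricial} if it is a finite product of full matrix rings over $\F$, and \emph{locally matricial} if it is a directed union of matricial subrings.

The Steinberg group $\St_d(S)$ of a unital ring $S$ has generators $x_{ij}(r)$, for $1\le i\ne j\le d$ and $r\in S$, which are additive in $r$ and satisfy
\[
 [x_{ij}(r),x_{jk}(r')]=x_{ik}(rr')\quad(i\ne k),\qquad
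 [x_{ij}(r),x_{kl}(r')]=1\quad(j\ne k,\ i\ne l).
\]
Here $[g,g']=gg'g^{-1}g'^{-1}$. The group $\St_d(S)$ maps onto the elementary group $\El_d(S)\le\GL_d(S)$, with kernel $K_2(d,S)$. The limit of these kernels as $d\to\infty$ is $K_2(S)$; see~\cite{Mi71}. We use the following known results.

\begin{theorem}\label{thm:known}
Let $S$ be a unital ring.
\begin{enumerate}
\item If $S$ is finitely presented, then so is $\St_d(S)$ \textup{(Krsti\'c and McCool~\cite{KM99})}.
\item If $S$ is finitely generated, then $\El_d(S)$ has property~\textup{(T)} \textup{(Ershov and Jaikin-Zapirain~\cite{EJ10})}.
\item The natural map $\St_d(\Mat_N(S))\to\St_{dN}(S)$ is an isomorphism for every $N$ \textup{(root elimination; see~\cite{Vo21})}.
\item The map $\St_d(\F)\to\GL_d(\F)$ is an isomorphism \textup{(Steinberg; see~\cite[\S9]{Mi71})}.
\end{enumerate}
\end{theorem}

The functor $\St_d$ preserves finite products and directed unions. Hence $\St_d(S)=\GL_d(S)$ for matricial $S$, and $K_2(d,S)=1$ for locally matricial $S$.

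\subsection{Cutting relations}
For $\Sigma\subseteq S$, let $\langle\Sigma\rangle\le\St_d(S)$ be generated by all $x_{ij}(a)$ with $a\in\Sigma$.

\begin{lemma}\label{lem:conj}
Let $\Sigma\subseteq\Sigma'$ be subrings of $S$, and let $r\in S$ satisfy $r\Sigma+\Sigma r\subseteq\Sigma'$. Then conjugation by $x_{ij}(r)$ maps $\langle\Sigma\rangle$ into $\langle\Sigma'\rangle$.
\end{lemma}

\begin{proof}
For a generator $x_{kl}(a)$ with $(k,l)\ne(j,i)$ this is immediate from the relations. The remaining generators can be written as $x_{ji}(a)=[x_{jk}(1_\Sigma),x_{ki}(a)]$ with $k\notin\{i,j\}$.
\end{proof}

\begin{lemma}\label{lem:ideal}
Let the ideal $I$ of $S$ be a directed union of corners $uSu$, where $u=u^2$ and $K_2(d,uSu)=1$. Then $K_2(d,S)\to K_2(d,S/I)$ is injective.
\end{lemma}

\begin{proof}
The kernel of $\St_d(S)\to\St_d(S/I)$ is the normal closure of $\langle I\rangle$, which is $\langle I\rangle$ by Lemma~\ref{lem:conj}. An element of $K_2(d,S)\cap\langle I\rangle$ comes from some $\St_d(uSu)$, and hence from $K_2(d,uSu)$.
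\end{proof}

\begin{lemma}\label{lem:cut}
Let $w=\prod_{l=1}^Lx_{i_lj_l}(r_l)\in K_2(d,S)$. Let $S'$ and $\Sigma_0\subseteq\dots\subseteq\Sigma_L$ be subrings of $S$ such that $\Sigma_L$ and $\Sigma_L\cap S'$ are matricial and
\[
 r_l\in S'+\Sigma_0,\qquad r_l\Sigma_m+\Sigma_mr_l\subseteq\Sigma_{m+1}\qquad(1\le l\le L,\ 0\le m<L).
\]
Then $w$ lies in the image of $K_2(d,S')$.
\end{lemma}

\begin{proof}
Write $r_l=r_l'+r_l''$ with $r'_l\in S'$ and $r''_l\in\Sigma_0$. Then also $r'_l\Sigma_m+\Sigma_mr'_l\subseteq\Sigma_{m+1}$. Move all factors $x_{i_lj_l}(r'_l)$ to the right. By Lemma~\ref{lem:conj} this gives $w=\eta w'$ with $\eta\in\langle\Sigma_L\rangle$ and $w'\in\langle S'\rangle$.

The matrices of $\eta$ and $w'$ are mutually inverse. So the matrices of $\eta^{\pm1}$ differ from the identity by matrices over $\Sigma_L\cap S'$. As $\St_d=\GL_d$ for both $\Sigma_L$ and $\Sigma_L\cap S'$, it follows that $\eta\in\langle\Sigma_L\cap S'\rangle$. Thus $w\in\langle S'\rangle$, and any preimage of $w$ in $\St_d(S')$ lies in $K_2(d,S')$.
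\end{proof}

\subsection{Crossed products}
Let a group $H$ act on a totally disconnected, locally compact Hausdorff space $\Omega$. We write $C_c(\Omega)$, or $C(\Omega)$ if $\Omega$ is compact, for the locally constant, compactly supported functions $\Omega\to\F$. For a compact open set $Y\subseteq\Omega$, consider the ring
\begin{equation}\label{equ:corner}
 S=1_Y\,(C_c(\Omega)\rtimes H)\,1_Y .
\end{equation}
It is spanned by the elements $g1_W$, where $g\in H$ and $W\subseteq Y\cap g^{-1}Y$ is compact open.

Suppose that $\xi\in Y$ has trivial stabiliser. Let $\Phi\subseteq H$ be finite with $\Phi\xi\subseteq Y$. If $U$ is a small compact open neighbourhood of $\xi$, then the sets $gU$, $g\in\Phi$, are disjoint subsets of $Y$. Hence
\[
 \Sigma(\Phi,U)=\operatorname{span}\{g1_Ug'^{-1}\mid g,g'\in\Phi\}\cong\Mat_{|\Phi|}(\F).
\]
The coefficients of any $r\in S$ are locally constant. So there is a finite set $\Phi'\supseteq\Phi$ such that $r\Sigma(\Phi,U)+\Sigma(\Phi,U)r\subseteq\Sigma(\Phi',U)$ for all sufficiently small $U$. Consequently, given $r_1,\dots,r_L\in S$ and $\Phi_0$, we find sets $\Phi_0\subseteq\dots\subseteq\Phi_L$ such that
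\begin{equation}\label{equ:chain}
 \Sigma_m=\Sigma(\Phi_m,U)\quad\text{satisfies}\quad r_l\Sigma_m+\Sigma_mr_l\subseteq\Sigma_{m+1}
\end{equation}
for all sufficiently small $U$.

\begin{proposition}\label{pro:line}
Let $h$ be a minimal homeomorphism of an infinite, totally disconnected compact Hausdorff space $Y$. Then $S=C(Y)\rtimes\langle h\rangle$ has $K_2(d,S)=1$.
\end{proposition}

\begin{proof}
Let $w=\prod_lx_{i_lj_l}(r_l)\in K_2(d,S)$, where the $r_l$ involve only powers $h^k$ with $|k|\le m$. Fix $\xi\in Y$, put $\Phi_0=\{h^k\mid|k|\le m\}$, and choose a chain as in~\eqref{equ:chain}.

In every orbit, place a wall between $y$ and $hy$ whenever $y\in U$. Let $S'$ be spanned by those $h^k1_W$ for which no wall separates $y$ from $h^ky$, for any $y\in W$. By minimality the return time to $U$ is bounded. If $U_k\subseteq U$ is the set of points with return time $k$, then $S'\cong\prod_k\Mat_k(C(U_k))$. So $S'$ is locally matricial.

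The part of $r_l$ that crosses a wall is a sum of terms $h^i1_Uh^{-j}$ with $|i|,|j|\le m$, provided that $U$ is small. Thus $r_l\in S'+\Sigma_0$. For small $U$, the ring $\Sigma_L\cap S'$ is the product of the two matrix rings belonging to the exponents $k\le0$ and $k>0$ in $\Phi_L$. By Lemma~\ref{lem:cut}, $w$ comes from $K_2(d,S')=1$.
\end{proof}

\begin{proposition}\label{pro:stable}
Let $S$ be as in~\eqref{equ:corner}, and suppose that some $\xi\in Y$ has trivial stabiliser. Suppose also that for every non-empty compact open $U\subseteq Y$ and every $N$ there are $u_i\in1_US$ and $u_i^*\in S1_U$, for $1\le i\le N$, with $u_i^*u_j=\delta_{ij}$. Then $K_2(d,S)\to K_2(S)$ is injective.
\end{proposition}

\begin{proof}
Let $w=\prod_lx_{i_lj_l}(r_l)\in K_2(d,S)$. For a neighbourhood $U$ of $\xi$ put $p=1-1_U$ and $S'=pSp$. There is a finite set $\Phi_0\ni1$ such that $r_l-pr_lp\in\Sigma(\Phi_0,U)$ for all $l$ and all small $U$. For a chain as in~\eqref{equ:chain} we have $\Sigma_L\cap S'=\Sigma(\Phi_L\smallsetminus\{1\},U)$. So $w\in\langle pSp\rangle$ by Lemma~\ref{lem:cut}.

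Suppose that $w$ is trivial in $K_2(S)$. By Theorem~\ref{thm:known}(3), it then becomes trivial in $\St_d(\Mat_N(S))$ for some $N$, where $S$ is embedded as the upper left corner. Put $v_1=p+u_11_U$ and $v_1^*=p+1_Uu_1^*$, and put $v_i=u_i$ and $v_i^*=u_i^*$ for $i\ge2$. Then $v_i^*v_j=\delta_{ij}$, so that
\[
 \Mat_N(S)\to S,\qquad(a_{ij})\mapsto\sum_{i,j}v_ia_{ij}v_j^*
\]
is a ring homomorphism. It is the identity on $pSp$. The induced map on Steinberg groups therefore sends the image of $w$ back to $w$, and $w=1$.
\end{proof}

\subsection{Triangular rings}

\begin{lemma}\label{lem:triangular}
Let $P$ be a left $S$-module and $S^+=\left(\begin{smallmatrix}S&P\\0&\F\end{smallmatrix}\right)$. Then
\[
 \El_d(S^+)=\Mat_d(P)\rtimes(\El_d(S)\times\SL_d(\F))\quad\text{and}\quad K_2(d,S^+)\cong K_2(d,S).
\]
\end{lemma}

\begin{proof}
The map $\St_d(S^+)\to\St_d(S)\times\St_d(\F)$ is a split surjection. It suffices to show that its kernel maps isomorphically onto $\Mat_d(P)$.

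Let $\iota$ and $\kappa$ be the identities of $S$ and $\F$. Below, $a\in S$ and $m,m'\in P$. The element $x_{ji}(m')$ commutes with $x_{ij}(m)=[x_{ik}(\iota),x_{kj}(m)]$, since it commutes with both entries. So all the $x_{ij}(m)$ commute. In the same way $\langle S\rangle$ commutes with $\langle\F\kappa\rangle$.

Put $y_{il}(m)=[x_{il}(m),x_{li}(\kappa)]$. For distinct $i,k,l$, we conjugate $x_{ki}(m)=[x_{kl}(m),x_{li}(\kappa)]$ by $x_{ik}(a)$ and obtain
\[
 x_{ik}(a)\,x_{ki}(m)\,x_{ik}(a)^{-1}=x_{ki}(m)\,y_{il}(am).
\]
Hence $y_i(m)=y_{il}(m)$ does not depend on $l$. To conjugate $y_i(m)$ by $x_{uv}(\cdot)$, choose $l\notin\{i,u,v\}$. We find that $x_{ui}(a)$ sends it to $y_i(m)x_{ui}(am)$, that $x_{iv}(\kappa)$ sends it to $y_i(m)x_{iv}(m)$, and that all other $x_{uv}(a)$, $x_{uv}(\kappa)$ and all $x_{uv}(m')$ fix it.

So the $x_{ij}(m)$ and $y_i(m)$ generate a normal subgroup, which is the kernel in question. Its centre is normal and contains the $x_{ij}(m)$, so the kernel is abelian. Moreover $y_i$ is additive. Thus every element of the kernel has the form $\prod_{i\ne j}x_{ij}(m_{ij})\prod_iy_i(m_{ii})$, and this product has matrix $1+(m_{ij})$.
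\end{proof}

\section{Rings attached to substitutions}\label{sec:ring}

\begin{definition}
Let $\mathcal A$ be a finite alphabet with a distinguished letter $o$. A \emph{marked substitution} assigns to each $a\in\mathcal A$ a word $\theta(a)=o\,v_a$, where the $v_a$ are pairwise distinct non-empty words without the letter $o$. We also require $\theta$ to be primitive: for some $j$, every word $\theta^j(a)$ contains every letter.
\end{definition}

Fix such a $\theta$. Put $\ell_a=|\theta(a)|\ge2$, $\ell=\max_a\ell_a$ and $w_j=\theta^j(o)$. Let $Y\subseteq\mathcal A^{\Z}$ consist of the sequences all of whose factors occur in some $w_j$. By primitivity the shift $h$ acts minimally on $Y$; see~\cite{Qu10}. Every $y\in Y$ has the form $h^i\theta(y')$ with $y'\in Y$ and $0\le i<\ell_{y'_0}$. This expression is unique, as one sees by cutting $y$ in front of each letter $o$. If $y$ were periodic, then $y'$ would be periodic with a smaller period. Hence $Y$ has no periodic points, and it is uncountable.

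Write $w_j$ around a circle. Its positions are the \emph{cells} of the \emph{row} $X_j$. A cell of $X_j$ with letter $a$ has $\ell_a$ consecutive \emph{children} in $X_{j+1}$, which spell $\theta(a)$. Let $V_n$ be the $\F$-vector space with basis $X_0\sqcup\dots\sqcup X_n$, and put $N_n=\dim V_n$. We define the following operators on $V_n$:
\begin{itemize}
\item $h$ moves each cell to the next cell of its row;
\item $p_a$ projects onto the cells with letter $a$, and $f$ projects onto $X_n$;
\item $t$ sends each cell outside $X_n$ to its first child and kills $X_n$, and $t^*$ is the transpose of $t$.
\end{itemize}
Let $\Lambda\subseteq\prod_{n\ge0}\End(V_n)$ be the ring generated by $h^{\pm1},p_a,f,t,t^*$.

A word is \emph{admissible} if it can be read in some row, going round the circle as often as needed. For instance, $oo$ is admissible, but it can be read only in $X_0$. The words that can be read in infinitely many rows are exactly the factors of the $w_j$. Indeed, $w_j$ is a prefix of $w_{j+1}$, and every two-letter word that can be read in $X_1$ is a factor of $w_2$.

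For a word $w=a_0\cdots a_{L-1}$ put
\[
 \pi_w=\prod_{i=0}^{L-1}h^{-i}p_{a_i}h^i,\qquad\text{and set}\qquad e=\pi_{oo},\quad q_a=\pi_{\theta(a)o}.
\]
Thus $\pi_w$ projects onto the cells at which $w$ begins, $e$ projects onto $X_0$, and $q_a$ projects onto the first children of cells with letter $a$. The following relations hold in $\Lambda$.
\begin{enumerate}
\item[(R1)] $hh^{-1}=h^{-1}h=1$; the $p_a$ are orthogonal idempotents with sum $1$; and $f$ is an idempotent commuting with $h$ and all $p_a$.
\item[(R2)] $t^*t=1-f$ and $tf=ft^*=0$.
\item[(R3)] $tp_at^*=q_a$, \ $thp_at^*=h^{\ell_a}q_a$ \ and \ $tp_ah^{-1}t^*=q_ah^{-\ell_a}$.
\item[(R4)] $he=e$.
\item[(R5)$_L$] The elements $h^{-i}p_ah^i$, for $0\le i<L$ and $a\in\mathcal A$, commute, and $\pi_w=0$ for every inadmissible word $w$ of length $L$.
\end{enumerate}

\begin{theorem}\label{thm:fp-ring}
The relations \textup{(R1)--(R4)} and \textup{(R5)}$_{2\ell}$ form a finite presentation of $\Lambda$.
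\end{theorem}

\begin{proof}
We calculate in the ring $\widetilde\Lambda$ defined by this presentation, and we must show that it acts faithfully on $\bigoplus_nV_n$. Let $A\subseteq\widetilde\Lambda$ be generated by $h^{\pm1}$ and the $p_a$. For $x\in A$ put $\sigma(x)=txt^*$. By (R1) and (R2), $\sigma$ is multiplicative and
\begin{equation}\label{equ:sigma}
 tx=\sigma(x)t,\qquad xt^*=t^*\sigma(x)\qquad(x\in A).
\end{equation}
By (R3), $\sigma(A)\subseteq A$.

\smallskip
\noindent\textit{Step 1: \textup{(R5)}$_L$ holds for all $L$.}
By (R5)$_{2\ell}$, an identity among the elements $h^{-i}p_ah^i$, for $2\ell$ consecutive values of $i$, holds as soon as it holds on every row. In particular, $e$ and the elements $h^iq_ah^{-i}$, for $a\in\mathcal A$ and $0\le i<\ell_a$, are orthogonal idempotents with sum $1$.

Let $L>2\ell$ and assume (R5)$_{L-1}$. Let $w=a_0\cdots a_{L-2}$ run through the admissible words of length $L-1$. The $\pi_w$ are orthogonal idempotents with sum~$1$, and $\sigma(\pi_w)\le q_{a_0}$. So $e$ and the elements
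\[
 \epsilon_{w,i}=h^i\sigma(\pi_w)h^{-i}\qquad(0\le i<\ell_{a_0})
\]
are orthogonal idempotents with sum $1$. Since $h^k\pi_w=p_{a_k}h^k\pi_w$, relation (R3) and induction on $k$ give
\begin{equation}\label{equ:jump}
 \sigma(h^k\pi_w)=h^{|\theta(a_0\cdots a_{k-1})|}\,\sigma(\pi_w)\qquad(0\le k\le|w|).
\end{equation}
For $k<|w|$, the left hand side is fixed by left multiplication with $q_{a_k}$. It follows that, for $0\le m<|\theta(w)|$, the element $p_bh^m\sigma(\pi_w)$ equals $h^m\sigma(\pi_w)$ if $b$ is the letter of $\theta(w)$ in position $m$, and is zero otherwise.

For $j<L$ and $i<\ell_{a_0}$ we have $i+j<\ell_{a_0}+2(L-2)\le|\theta(w)|$. Hence $h^{-j}p_bh^j\epsilon_{w,i}$ is $\epsilon_{w,i}$ or $0$, according to the letter of $\theta(w)$ in position $i+j$. Also $h^{-j}p_bh^je=\delta_{bo}\,e$ by (R4). So each $h^{-j}p_bh^j$ with $0\le j<L$ is a sum of some of our orthogonal idempotents, and these elements commute. Moreover, if $\pi_u\ne0$ with $|u|=L$, then $u$ is $o^L$ or a factor of some $\theta(w)$, and so $u$ is admissible. This proves (R5)$_L$.

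\smallskip
\noindent\textit{Step 2: $A$ acts faithfully.}
By Step 1, the ring $\mathcal C$ generated by all $h^{-i}p_ah^i$ is commutative and acts faithfully. For $c\in\mathcal C$, relation (R3) gives
\[
 \sigma(h^{-1}ch)=\sum_aq_ah^{-\ell_a}\sigma(c)h^{\ell_a}q_a,\qquad
 \sigma(hch^{-1})=\sum_ah^{\ell_a}q_a\sigma(c)q_ah^{-\ell_a}.
\]
So $\sigma(\mathcal C)\subseteq\mathcal C$. The element $\varepsilon_j=\sigma^j(e)\in\mathcal C$ projects onto the first cell of $X_j$, so $\varepsilon_j=\pi_{w_j}\varepsilon_j$. By (R4), \eqref{equ:jump} and induction, $h^{|w_j|}\varepsilon_j=\varepsilon_j$. The idempotent $e_j=\sum_{0\le i<|w_j|}h^i\varepsilon_jh^{-i}$ projects onto $X_j$ and is central in $A$. The ring $Ae_j$ is spanned by the elements $h^i\varepsilon_jh^{-i'}$ with $0\le i,i'<|w_j|$. These act as the matrix units on $X_j$, so $Ae_j$ acts faithfully.

Put $E_n=e_0+\dots+e_n$. Suppose that $x=\sum_{|k|\le K}h^kc_k$, with $c_k\in\mathcal C$, acts as zero. Choose $n$ with $|w_n|>2K$. Then each $c_k$ vanishes on all rows beyond $X_n$, so $c_k(1-E_n)=0$. Hence $x=xE_n=0$. The same argument shows that
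\begin{equation}\label{equ:Abar}
 \bar A=A\Big/\sum_jAe_j\;\cong\;C(Y)\rtimes\langle h\rangle .
\end{equation}

We also note that $\sigma(1)A\sigma(1)=\sigma(A)$, which can now be checked on the rows. The letters around a first child are determined by the letters around its parent. So an element of $\sigma(1)A\sigma(1)$ is a sum of terms $h^k\sigma(c)$, with $c\in\mathcal C$, each of which moves first children to first children across a fixed number $k'$ of parents. Such a term equals $\sigma(h^{k'}c)$.

\smallskip
\noindent\textit{Step 3: the elements of degree zero.}
Put $f_j=t^{*j}ft^j$. On $V_n$ it projects onto $X_{n-j}$ for $j\le n$, and it is zero for $j>n$. By~\eqref{equ:sigma} and induction, $f_j$ commutes with $A$. In particular it commutes with $tt^*=\sigma(1)$, and therefore
\[
 tf_{j+1}=f_jt,\qquad f_{j+1}t^*=t^*f_j,\qquad f_if_j=\delta_{ij}f_j .
\]
So $B=A+\sum_jAf_j$ is a ring with $tB\subseteq Bt$ and $Bt^*\subseteq t^*B$. For $x\in A$ write $\sigma(1)x\sigma(1)=\sigma(x')$. Then $t^*xt=(1-f)x'$, and hence $t^*Bt\subseteq B$.

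An element $x+\sum_{j\le J}x_jf_j$ of $B$, with $x,x_j\in A$, acts on the row $X_i$ of $V_{i+j}$ as $x+x_j$ if $j\le J$, and as $x$ if $j>J$. By Step 2 it acts as zero only if $x$ and all $x_j$ vanish. So $B$ acts faithfully.

\smallskip
\noindent\textit{Step 4: conclusion.}
The inclusions in Step 3 show that
\[
 \widetilde\Lambda=\sum_{l\ge0}Bt^l+\sum_{l>0}t^{*l}B,
\]
as the right hand side is closed under left multiplication by the generators. The summands shift the rows by different amounts, so we may treat them separately. If $bt^l$ acts as zero, then so does $bt^lt^{*l}=b\sigma^l(1)\in B$. Hence $bt^l=b\sigma^l(1)t^l=0$. The elements $t^{*l}b$ are treated in the same way.
\end{proof}

We keep the notation of this proof, and put $F_n=f_0+\dots+f_n$. The ring $\Lambda$ is $\Z$-graded by $\deg t=1$ and $\deg t^*=-1$, with $B$ in degree zero. Let $I$ be the ideal generated by $e$.

\begin{proposition}\label{pro:finite}
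\begin{enumerate}
\item The ideal $I$ is the union of the corners $E_n\Lambda E_n$, and these are locally matricial.
\item The ring $\Lambda$ contains $\bigoplus_m\End(V_m)$. Every homomorphism from $\Lambda$ onto a finite ring factors through $\Lambda_n=\prod_{m\le n}\End(V_m)$ for some $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) All $E_n$ lie in $I$, because $\varepsilon_j=t^jet^{*j}$. The union of the corners is an ideal, as each generator shifts the rows by at most one. So this union is $I$.

An element of $E_n\Lambda E_n$ is a sequence of matrices, one for each $V_m$, indexed by the cells in the rows up to $X_{\min(n,m)}$. This sequence is eventually constant. Conversely, the elements $h^it^jet^{*j'}h^{-i'}$ are matrix units in every $V_m$ containing the rows $X_j$ and $X_{j'}$, and replacing $e$ by $ef_m$ isolates a single $V_m$. So $E_n\Lambda E_n$ consists of all eventually constant sequences. This proves (1) and the first assertion of (2).

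(2) The ring $\bar A$ has no non-zero finite quotient. Indeed, for every $N$ there is a non-empty compact open $U\subseteq Y$ with $N$ disjoint translates. In a quotient with fewer than $N$ elements, two of these orthogonal conjugates of $1_U$ coincide, so $1_U$ vanishes. Finitely many translates of $U$ cover $Y$, so the quotient is zero.

Now work in a finite quotient of $\Lambda$. The orthogonal idempotents $e_j$ vanish for all $j$ beyond some $n$. Then $A(1-E_n)$ is a quotient of $\bar A$, so $E_n=1$. Furthermore, $t^{n+1}e=\varepsilon_{n+1}t^{n+1}=0$ gives $(1-F_n)e=t^{*(n+1)}t^{n+1}e=0$. Thus the quotient is generated, as an ideal, by the image of $F_ne$. This element lies in the direct factor $\Lambda_n$ of $\Lambda$.
\end{proof}

\section{Bounding the group \texorpdfstring{$K_2(d,\Lambda)$}{K2}}\label{sec:K2}

The aim of this section is the following result.

\begin{theorem}\label{thm:K2}
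The group $K_2(d,\Lambda)$ is cyclic.
\end{theorem}

Put $\bar\Lambda=\Lambda/I$. Let $J\subseteq\bar\Lambda$ be the ideal generated by $f$, and put $Q=\bar\Lambda/J$. Loosely speaking, $I$ sees the centres of our discs, $J$ sees their boundaries, and $Q$ sees what lies far from both.

\begin{lemma}\label{lem:to-Q}
The map $K_2(d,\Lambda)\to K_2(d,Q)$ is injective.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ideal} and Proposition~\ref{pro:finite}(1), $K_2(d,\Lambda)$ embeds in $K_2(d,\bar\Lambda)$. The ideal $J$ is the union of the corners $F_n\bar\Lambda F_n$. From $tf=ft^*=0$ we get $f\Lambda f=Af$, and hence $f\bar\Lambda f\cong\bar A$. The elements $ft^j$ and $t^{*j}f$ have products $f\sigma^j(1)$ and $f_j$. Therefore
\[
 F_n\bar\Lambda F_n\cong p\Mat_{n+1}(\bar A)\,p,\qquad p=\operatorname{diag}\bigl(1_Y,1_{\theta(Y)},\dots,1_{\theta^n(Y)}\bigr).
\]
Let $Y'=\{(y,j)\mid0\le j\le n,\ y\in\theta^j(Y)\}$. Send $(y,j)$ to $(y,j+1)$ if this point lies in $Y'$, and to $(hy,0)$ otherwise. This defines a minimal homeomorphism of $Y'$. By~\eqref{equ:Abar} the ring above is $C(Y')\rtimes\Z$, as both are spanned by the maps $(y,j)\mapsto(h^ky,j')$ restricted to compact open sets. Now apply Proposition~\ref{pro:line} and Lemma~\ref{lem:ideal}.
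\end{proof}

Next we realise $Q$ as a crossed product. Let $M$ be the incidence matrix of $\theta$, so that $M_{ab}$ counts the occurrences of $a$ in $\theta(b)$. Let $\lambda>1$ be its Perron eigenvalue. A positive left eigenvector assigns lengths $\|a\|>0$ to the letters such that $\theta(a)$ has total length $\lambda\|a\|$. Let $T\le\R$ be the additive group generated by all $\lambda^k\|a\|$, $k\in\Z$, with the discrete topology. The affine group $H=T\rtimes\langle\lambda\rangle$ is countable, torsion-free and metabelian. Put
\[
 \Omega=(Y\times T)/\Z,\qquad\text{where $\Z$ acts by }(y,\tau)\mapsto(hy,\tau+\|y_0\|).
\]
This action has the open and closed fundamental domain $\{\tau\le0<\tau+\|y_0\|\}$. We regard $(y,\tau)$ as the tiling of $\R$ by labelled intervals in which the tile $y_0$ begins at $\tau$. The group $T$ acts on $\Omega$ by translation, and $\lambda$ acts by $(y,\tau)\mapsto(\theta(y),\lambda\tau)$. The latter map is a homeomorphism, because each element of $Y$ is uniquely of the form $h^i\theta(y')$. We identify $Y$ with the compact open set $Y\times\{0\}$, whose translates cover $\Omega$.

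\begin{lemma}\label{lem:Q}
We have $Q\cong1_Y(C_c(\Omega)\rtimes H)1_Y$, and $K_2(d,Q)\to K_2(Q)$ is injective.
\end{lemma}

\begin{proof}
Call the right hand side $S$, and grade it by the exponent of $\lambda$. A translation carries $y\in Y$ into $Y$ precisely when it moves an endpoint of a tile to $0$. So the degree zero part of $S$ is $C(Y)\rtimes\langle h\rangle$, which is also the degree zero part $\bar A$ of $Q$. Sending $t\mapsto\lambda1_Y$, $t^*\mapsto1_Y\lambda^{-1}$ and $f\mapsto0$ respects the relations of Theorem~\ref{thm:fp-ring}. We obtain a graded homomorphism $Q\to S$ which is bijective in degree zero. In both rings $t^*t=1$. So an element $x$ of degree $l>0$ equals $(xt^{*l})t^l$, and similarly in negative degrees. Hence the map is bijective.

We check the hypotheses of Proposition~\ref{pro:stable}. Non-trivial translations fix no tiling, as $Y$ has no periodic points. An element $g\in H\smallsetminus T$ fixes a point $x_0\in\R$, and $g$ or $g^{-1}$ is expanding. So a tiling fixed by $g$ is determined by its tiles near $x_0$, and there are only countably many such tilings. As $Y$ is uncountable, some point of $Y$ has trivial stabiliser.

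Let $U\subseteq Y$ be non-empty, compact and open, and let $N\ge1$. By minimality there is an $l$ such that every orbit segment of length $2^l$ visits $U$ at least $N$ times. The sets $h^k\theta^l(Y)$, for $0\le k<2^l$, are disjoint. Let $W_{ik}$ consist of the points of $\theta^l(Y)$ whose $i$th visit to $U$ occurs at time $k$. Then
\[
 u_i=\sum_kh^k1_{W_{ik}}t^l\qquad\text{and}\qquad u_i^*=\sum_kt^{*l}1_{W_{ik}}h^{-k}\qquad(1\le i\le N)
\]
have the required properties.
\end{proof}

\begin{lemma}\label{lem:FJ}
The group $K_2(Q)$ is cyclic.
\end{lemma}

\begin{proof}
Since $Q$ is a full corner, $K_2(Q)\cong K_2(C_c(\Omega)\rtimes H)$. Let $C^+$ be the ring obtained from $C_c(\Omega)$ by adjoining an identity.

Wegner~\cite{We15} proved that soluble groups satisfy the $K$-theoretic Farrell--Jones conjecture with coefficients in additive categories. This version applies to crossed products~\cite{BR07}. As $H$ is torsion-free, the transitivity principle reduces the family of virtually cyclic subgroups to the trivial family, provided that the twisted Nil groups of $C^+$ vanish in all degrees; compare with~\cite{LR05}. Now $C^+$ is a directed union of finite products of copies of $\F$. So each $C^+[\Z^m]$ is a directed union of regular noetherian rings with flat inclusions, and is regular coherent. Twisted Nil groups of regular coherent rings vanish by Waldhausen's theorem~\cite[Theorem~4]{Wa78}, and the cases $m>0$ take care of the lower degrees. Hence there is a convergent spectral sequence
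\[
 H_i\bigl(H;K_j(C^+)\bigr)\Longrightarrow K_{i+j}(C^+\rtimes H).
\]
Excision holds for rings with local units. Splitting off the corresponding sequence for $\F$, we therefore obtain
\[
 H_i\bigl(H;C_c(\Omega,K_j(\F))\bigr)\Longrightarrow K_{i+j}(C_c(\Omega)\rtimes H).
\]
We have $K_0(\F)=\Z$, and $K_j(\F)=0$ for $j<0$ and for $j=1,2$. So $K_2(Q)$ is a subquotient of $H_2(H;C_c(\Omega,\Z))$.

The groups $T$ and $\Z$ act on $Y\times T$, the actions commute, and each has an open and closed fundamental domain. Computing $H_*(T\times\Z;C_c(Y\times T,\Z))$ in two ways gives
\[
 H_i\bigl(T;C_c(\Omega,\Z)\bigr)\cong H_i\bigl(\Z;C(Y,\Z)\bigr).
\]
The right hand side is zero for $i\ge2$. For $i=1$ it is the group of invariant functions, which is $\Z$ by minimality. Since $H/T\cong\Z$, the group $H_2(H;C_c(\Omega,\Z))$ embeds in $H_1(T;C_c(\Omega,\Z))\cong\Z$.
\end{proof}

Theorem~\ref{thm:K2} follows from Lemmas~\ref{lem:to-Q}, \ref{lem:Q} and~\ref{lem:FJ}.

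\section{Groups with specified degrees}\label{sec:growth}

For integers $D,k\ge0$ put $G(D,k)=\Mat_{D\times k}(\F)\rtimes\SL_D(\F)$. This group is perfect for $D\ge3$.

\begin{theorem}\label{thm:groups}
Let $P=\Lambda u_1\oplus\dots\oplus\Lambda u_m$, where $m\ge0$ and $u_1,\dots,u_m\in\Lambda$ are idempotents. Then $\Gamma=P^d\rtimes\El_d(\Lambda)$ is finitely presented and residually finite, and it has property~\textup{(T)}. Moreover,
\[
 \bigoplus_{n\ge0}G(dN_n,k_n)\;\le\;\Gamma\;\le\;\widehat\Gamma=\prod_{n\ge0}G(dN_n,k_n),\qquad k_n=\sum_{i=1}^m\rk(u_i|_{V_n}).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:fp-ring}, the ring $\Lambda^+=\left(\begin{smallmatrix}\Lambda&P\\0&\F\end{smallmatrix}\right)$ is finitely presented. By Lemma~\ref{lem:triangular} and Theorem~\ref{thm:K2}, the group $K_2(d,\Lambda^+)$ is cyclic. So $\El_d(\Lambda^+)$ is finitely presented and has property~(T), by Theorem~\ref{thm:known}. Its finite-index subgroup $\Mat_d(P)\rtimes\El_d(\Lambda)$ retracts onto $\Gamma$. Both properties pass to finite-index subgroups and to retracts.

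We have $\End(V_n)\otimes_\Lambda P\cong V_n^{\,k_n}$. So the inclusions $\bigoplus_n\End(V_n)\subseteq\Lambda\subseteq\prod_n\End(V_n)$ place $\Gamma$ between the direct sum and the cartesian product. In particular, $\Gamma$ is residually finite.

Let $\varphi$ be a homomorphism from $\Gamma$ to a finite group. By the Steinberg relations, the set $\mathfrak a$ of those $r\in\Lambda$ for which $\varphi$ kills the image of $x_{ij}(r)$ is independent of $i,j$ and is an ideal of finite index. By Proposition~\ref{pro:finite}(2), it contains the kernel $\mathfrak a_n$ of $\Lambda\to\Lambda_n$ for some $n$. On $\El_d(\Lambda)$, the map $\varphi$ thus factors through $\St_d(\Lambda_n)=\prod_{j\le n}\SL_{dN_j}(\F)$. Taking commutators with $P^d$ shows that $\varphi$ also kills $(\mathfrak a_nP)^d$. Hence $\varphi$ factors through $\prod_{j\le n}G(dN_j,k_j)$.
\end{proof}

\begin{proposition}\label{pro:abscissa}
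Let $3\le D_0<D_1<\cdots$, and let $k_n\ge0$ be integers such that $\varrho=\limsup_nk_n/D_n$ is finite. Then $G=\prod_nG(D_n,k_n)$ has $\alpha(G)=\varrho$. If $\Gamma$ is finitely generated with $\widehat\Gamma\cong G$, then all its finite dimensional complex representations have finite image, and so $\zeta_\Gamma=\zeta_G$.
\end{proposition}

\begin{proof}
Fix $s>0$ and write $Z(D,k)=\zeta_{G(D,k)}(s)$. Then $\zeta_G(s)$ is finite if and only if $\sum_n(Z(D_n,k_n)-1)$ is finite.

The characters of $\Mat_{D\times k}(\F)$ correspond to linear maps $\F^k\to(\F^D)^*$, and their orbits under $\SL_D(\F)=\GL_D(\F)$ are classified by the kernels. The maps of rank $r$ fall into at most $4\cdot2^{r(k-r)}$ orbits. Each of these has size at least $2^{rD}/4$ and stabiliser isomorphic to $G(D-r,r)$. By the little group method,
\begin{equation}\label{equ:rec}
 Z(D,k)\le Z(D,0)+4^{1+s}\sum_{r=1}^{\min(k,D)}2^{r(k-r)-srD}\,Z(D-r,r).
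\end{equation}
The maps of rank one give at least $2^k-1$ irreducible representations of dimension $2^D-1$. So $\zeta_G(s)$ diverges for $s<\varrho$.

Liebeck and Shalev~\cite[Theorem~1.2]{LS05} proved that $\zeta_{\SL_D(\F)}(s)\to1$ as $D\to\infty$, for every $s>0$. For $D\ge3$, a non-trivial irreducible representation of $\SL_D(\F)$ has dimension at least $2^{D-1}-1$, as one sees by restriction to $G(D-1,1)$. Applying their result at $s/2$, we get
\begin{equation}\label{equ:SL}
 Z(D,0)-1=O(2^{-sD/2}).
\end{equation}

We claim that $Z(D,k)\le C\,2^{k^2}$ for all $D$ and $k$, with $C$ depending only on $s$. Choose $D'$ such that $4^{1+s}\sum_{r\ge1}2^{-srD}\le1/2$ for $D\ge D'$. Choose $C\ge2\sup_DZ(D,0)$ so large that $|G(D,k)|\le C\,2^{k^2}$ for all $D<D'$ and all $k$. Then the claim holds for $D<D'$. For $D\ge D'$ it follows by induction from~\eqref{equ:rec}, since $2^{r(k-r)}Z(D-r,r)\le C\,2^{rk}\le C\,2^{k^2}$.

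Now let $s>\varrho$. There is a $\delta>0$ such that $k_n\le(s-\delta)D_n$ for large $n$. For such $n$, the claim together with \eqref{equ:rec} and~\eqref{equ:SL} gives
\[
 Z(D_n,k_n)-1\le O(2^{-sD_n/2})+4^{1+s}C\sum_{r\ge1}2^{-\delta rD_n}.
\]
This is summable over $n$. Hence $\alpha(G)=\varrho$.

For the last assertion we argue as in~\cite[Proposition~5.7]{KPS26}. An infinite finitely generated complex linear group has a finite-index subgroup that is residually a finite $p$-group, for some prime $p$; see~\cite[Window~7]{LS03}. So a representation of $\Gamma$ with infinite image would give an open subgroup of $G$ that maps onto an infinite pro-$p$ group. This is impossible, because the perfect subgroups $\prod_{n\ge n_0}G(D_n,k_n)$ form a base of neighbourhoods of $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semisimple}]
Take the marked substitution
\[
 \theta(o)=oab,\qquad\theta(a)=oaa,\qquad\theta(b)=obb,
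\]
and take $d=6$ and $P=0$. Then $|w_j|=3^j$ and $dN_n=3^{n+2}-3$. Apply Theorem~\ref{thm:groups} and Proposition~\ref{pro:abscissa}. Every finite group embeds in $\SL_D(\F)$ for large $D$, and hence in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
The case $\varrho=0$ has just been treated. Let $\varrho>0$, and choose a real number field $K\ne\Q$ containing $\varrho$.

Every real number field is generated by a Pisot number~\cite[Chapter~I]{Sa63}, and then also by each positive power of that number. By Lind's theorem~\cite{Li84}, every Pisot number is the spectral radius of a primitive matrix with non-negative integer entries. Taking a power, we find an $m\times m$ integer matrix $M'$, with $m\ge2$ and all entries at least $m+2$, whose Perron eigenvalue $\lambda$ generates $K$.

Let $\mathcal A=\{o,a_1,\dots,a_m\}$. Let $v_{a_j}$ be a word containing $a_1$ exactly $M'_{1j}-1$ times and $a_i$ exactly $M'_{ij}$ times for $i\ge2$. Let $v_o$ have the same letter counts as $v_{a_1}$. By rearranging letters we make these $m+1$ words distinct. This defines a marked substitution $\theta$. A positive left eigenvector of $M'$ becomes one for the incidence matrix $M$ of $\theta$ if we give $o$ the same length as $a_1$. So $M$ has Perron eigenvalue $\lambda$.

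Let $\mu=(\mu_a)$ be the positive vector with $M\mu=\lambda\mu$ and $\sum_a\mu_a=1$. By the Perron--Frobenius theorem, the proportion of the letter $a$ in $w_j$ tends to $\mu_a$, and $N_{n+1}/N_n\to\lambda$. The $\Q$-span of the $\mu_a$ contains $1$ and is stable under multiplication by $\lambda$, so it contains $K$. Hence there are an integer $d\ge5$ and an integer row vector $c$ with $c\mu=d\varrho$.

As $j\to\infty$, the vector $\lambda^{-j}cM^j$ converges to a positive vector, because $c\mu>0$. Fix $j$ such that $c'=cM^j$ has positive entries, and put
\[
 P=\bigoplus_{a\in\mathcal A}\bigl(\Lambda\,\sigma^j(p_a)\bigr)^{c'_a}.
\]
The rank of $\sigma^j(p_a)$ on $V_n$ is the number of cells with letter $a$ in the rows $X_0,\dots,X_{n-j}$. Therefore
\[
 \frac{k_n}{dN_n}\longrightarrow\frac{c'\mu}{d\lambda^j}=\frac{c\mu}{d}=\varrho .
\]
By Theorem~\ref{thm:groups} and Proposition~\ref{pro:abscissa}, the group $P^d\rtimes\El_d(\Lambda)$ has all the required properties.
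\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
Take any marked substitution, put $D_n=5N_n$, and apply Theorem~\ref{thm:groups} with $d=5$ and $P=\Lambda^m$, where $m\ge5\varrho$. Then $k'_n=\lfloor\varrho D_n\rfloor\le mN_n=k_n$. Deleting columns gives a surjection
\[
 \widehat\Gamma=\prod_nG(D_n,k_n)\longrightarrow G'=\prod_nG(D_n,k'_n).
\]
The group $\Gamma$ contains the direct sum of the factors, so it meets the kernel in a dense subgroup. Hence its image $\Gamma'$ has profinite completion $G'$. The group $\Gamma'$ is residually finite and has property~(T), and $\alpha(\Gamma')=\varrho$ by Proposition~\ref{pro:abscissa}.
\end{proof}

\end{document}
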